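\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Dopt}{D_{\mathsf{opt}}}
\newcommand{\Dlin}{D_{\mathsf{lin}}}
\newcommand{\Dsub}{D_{\mathsf{sub}}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}

\begin{document}
\title{The Shannon Limit of Coherent Estimation\\ with Spatial Collaboration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The estimation of a Gaussian parameter by a fusion center (FC) that listens to $M$ power-limited transmitters over a coherent multiple access channel is studied. Each transmitter knows an arbitrary subset of the sensor observations and may use any block code. For every covariance, collaboration topology and set of channel gains, the optimal power-distortion tradeoff is obtained in closed form, up to a factor in power that depends on $M$ alone. The gap is $O(M\log M)$ dB, and this order cannot be reduced for the formula. For positively dependent observations, which include the standard model with independent noise, a converse with no loose constant is proved: no code beats the best linear scheme whose transmitters may also subtract observations that they do not possess. This gives the exact Shannon limit for a large class of heterogeneous, partially connected networks. It also determines the largest possible gain of coding. With independent noise, if the best linear scheme attains equivalent Fisher information $J$, then no code exceeds $J+J^2/4$, and the bound is sharp. Finally, linear transmission is optimal for all parameters and powers if and only if the projections onto the transmitters' observations commute.
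\end{abstract}

\section{Introduction}
In many wireless sensor networks, the nodes measure a common physical quantity and report to a fusion center (FC) over a shared channel. Nearby nodes may first pool their measurements, which is known as \emph{spatial collaboration}. Kar and Varshney \cite{KV} found the best linear strategy for this problem on a coherent multiple access channel (MAC), for any topology and for both cumulative and individual power constraints. Their scheme extends amplify-and-forward (AF) estimation \cite{Xiao}, and linear schemes of the same kind underlie over-the-air computation \cite{Cao}. In this paper, we ask what such a network can achieve when linearity is not imposed.

Exact answers have been published only for special networks. AF is optimal for one sensor \cite{Goblick} and, by a theorem of Gastpar \cite{Gastpar}, for identical sensors. Sufficient conditions for asymmetric networks appear in \cite{Behroozi} and \cite{Tian}. For a scalar parameter, the condition in \cite{Tian} requires the observation and channel qualities to be exactly proportional. The fully connected topology is settled in \cite{KV}, and the related problem of recovering two correlated sources is treated in \cite{LT}. In the proportional and fully connected cases, the channel forms the centralized estimate of the parameter. The best linear scheme of a generic heterogeneous network does not, and the corresponding converses are then no longer tight.

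It is also known that coding can help. Lattice codes can compute linear functions over a MAC \cite{NG}, compress them in a distributed manner \cite{KP}, and exploit side information at the receiver \cite{KZ}. Constant-gap results in the spirit of \cite{ADT} are available for two correlated sources in certain regimes \cite{SV} and for sums of independent sources \cite{Zhan}. To our knowledge, no such result covers an arbitrary number of correlated sensors with unequal powers, and the worst-case loss of AF has not been determined. Our contributions are the following.
\begin{itemize}
\item Characterizing the tradeoff of \emph{every} Gaussian network with collaboration, up to a power factor that depends only on the number $M$ of transmitters, and showing that the worst-case gap to our formula is $\Theta(M\log M)$ dB (Theorems \ref{th:formula} and \ref{th:gap}).
\item Identifying exactly the observation structures for which linear transmission is always optimal (Theorem \ref{th:commute}).
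\item Proving a computable converse for positively dependent observations. It shows that the tradeoff of \cite{KV} is the Shannon limit whenever a simple sign condition holds (Theorem \ref{th:sub} and Proposition \ref{pr:crit}).
\item Finding the sharp bound on the gain of coding over linear collaboration, uniformly in the size and topology of the network (Theorem \ref{th:square}).
\end{itemize}

Section \ref{sec:form} sets up the problem. Section \ref{sec:main} treats arbitrary networks, Section \ref{sec:pos} treats positively dependent ones, and Section \ref{sec:conc} concludes. The longer proofs are in the appendices.

\section{Problem Formulation}\label{sec:form}
\subsection{Linear Sensing Model}
The parameter $\theta$ is standard Gaussian. The $N$ sensors observe $x=h\theta+\epsilon$, where $\epsilon\sim\mathcal N(0,\Sigma)$ is independent of $\theta$. The covariance of $x$ is assumed nonsingular, and its inverse is denoted by $Q$. Samples are independent and identically distributed in time, and a superscript $n$ denotes a block of $n$ samples.

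Let $H$ be the linear span of $x_1,\dots,x_N$, with inner product $\ip UV=\E[UV]$ and norm $\|\cdot\|$. For a random vector $U\in\mathbb R^n$ we also write $\|U\|^2=\E|U|^2/n$, where $|\cdot|$ is the Euclidean norm. The centralized estimate and its distortion are
\begin{equation}
s=\E[\theta\mid x]=\sum_k c_kx_k,\qquad D_0=1-\|s\|^2 .
\end{equation}

\subsection{Spatial Collaboration and the Coherent Channel}
Transmitter $m\in\{1,\dots,M\}$ knows the observations with indices in a set $A_m$, and every sensor belongs to some $A_m$. These links are reliable and free, as in the ideal-collaborative problem of \cite{KV}. Let $H_m$ be the span of $\{x_k:k\in A_m\}$, and let $\Pi_m$ be the orthogonal projection onto $H_m$.

In a code of length $n$, transmitter $m$ sends an arbitrary function $X_m\in\mathbb R^n$ of $(x_k^n)_{k\in A_m}$. The channel gains $g_m\ne0$ and the noise variance $\xi^2$ are known and are absorbed into the signals. Thus the FC receives
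\begin{equation}
Y=X+Z,\qquad X=\sum_m X_m,\qquad Z\sim\mathcal N(0,I_n).
\end{equation}
Positive \emph{individual} power budgets $P_m$, or a \emph{cumulative} budget $P$, become respectively
\begin{equation}\label{eq:power}
\|X_m\|\le p_m=\frac{|g_m|\sqrt{P_m}}{\xi}\ \text{ for all } m,\qquad\text{or}\qquad \sum_m\frac{\|X_m\|^2}{q_m}\le1,\quad q_m=\frac{g_m^2P}{\xi^2}.
\end{equation}

\subsection{Problem Statement}
The \emph{Shannon limit} $\Dopt$ is the infimum of $\|\theta^n-\E[\theta^n\mid Y]\|^2$ over all $n$ and all codes that meet the power constraint. To compare it with linear schemes, take closed convex cones $\cC_m\subset H$ and define
\begin{equation}\label{eq:primal}
D_{\cC}=D_0+\min\Big\{\Big\|s-\kappa\sum_m\phi_m\Big\|^2+\kappa^2:\ \kappa\ge0,\ \phi_m\in\cC_m,\ (\phi_m)\text{ meets \eqref{eq:power}}\Big\}.
\end{equation}
Here transmitter $m$ sends $\phi_m$ and the FC multiplies its input by $\kappa$. The choice $\cC_m=H_m$ gives the optimal linear distortion $\Dlin$ of \cite{KV}, so $\Dopt\le\Dlin$. As in \cite{KV}, we call $J=1/D-1$ the equivalent Fisher information.

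\subsection{Solution Methodology}
Our lower bounds replace coding by additional collaboration. The main device is a fictitious \emph{subtractive} network. Its transmitters may use the observations that they do not have, but only with nonpositive weights:
\begin{equation}\label{eq:cone}
\cC_m=\Big\{\sum_k w_kx_k:\ w_k\le0\text{ for all }k\notin A_m\Big\}.
\end{equation}
We write $\Dsub$ for \eqref{eq:primal} with these cones. Both $\Dlin$ and $\Dsub$ are values of concave programs in $N$ variables.

\begin{lemma}[Dual form]\label{le:dual}
For $G\in H$, let $G_m$ be the projection of $G$ onto $\cC_m$. Put $\beta(G)=\sum_mp_m\|G_m\|$ for individual constraints and $\beta(G)=(\sum_mq_m\|G_m\|^2)^{1/2}$ for a cumulative constraint. Then
\begin{equation}\label{eq:dual}
D_{\cC}=D_0+\max_{G\in H}\big\{2\ip Gs-\|G\|^2-\beta(G)^2\big\}.
\end{equation}
The unique maximizer is the residual $s-\kappa\sum_m\phi_m$ of an optimal scheme. In the cumulative case it satisfies
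\begin{equation}\label{eq:stat}
s=G+B,\qquad B=\sum_mq_mG_m,\qquad \ip GB=\beta(G)^2,\qquad D_{\cC}=D_0+\ip Gs .
\end{equation}
The value for individual constraints is the supremum of the cumulative values over all $q>0$ with $\sum_mp_m^2/q_m\le1$.
\end{lemma}
\begin{IEEEproof}See Appendix \ref{ap:dual}.\end{IEEEproof}

A code that meets the individual constraints also meets each of these cumulative constraints. It is therefore enough to prove the lower bounds of Theorems \ref{th:commute}, \ref{th:sub} and \ref{th:square} in the cumulative case.

\section{Main Results -- Arbitrary Networks}\label{sec:main}
\subsection{The tradeoff within a constant factor}
Number the transmitters so that $p_1\ge\dots\ge p_M$. Let $S_j=\E[\theta\mid x_k,\ k\in A_1\cup\dots\cup A_j]$, with $S_0=0$. Then $\sigma_j^2=\|S_j-S_{j-1}\|^2$ is the variance that transmitter $j$ explains beyond the stronger transmitters. Define
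\begin{equation}
\Psi(\alpha)=D_0+\sum_{j=1}^M\frac{\sigma_j^2}{1+\alpha p_j^2}.
\end{equation}

\begin{theorem}[Power-distortion tradeoff over all codes]\label{th:formula}
For every $N$, $h$, $\Sigma$, topology and set of individual constraints,
\begin{equation}
\Psi(M^2)\le\Dopt\le\Psi\big(1/C(M)\big),\qquad C(M)=68^2\,(12M)^{2M-2}.
\end{equation}
\end{theorem}
\begin{IEEEproof}See Appendix \ref{ap:formula}.\end{IEEEproof}

Up to a constant in power, each transmitter thus delivers its innovation as if it had a private channel. The constant multiplies the power and not the distortion, so the result is informative both at very low power and arbitrarily close to the floor $D_0$. For a cumulative constraint, the same bounds hold with $p_m^2=q_m$ and with $MC(M)$ in place of $C(M)$. Indeed, the powers $q_m/M$ are feasible, and no power can exceed $q_m$.

The formula also bears on topology design. It depends on the topology only through the strongest transmitter that hears each sensor, so coding can replace all other links at a bounded cost. Linear schemes have no such property.

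\emph{Example 1:} Transmitters $1$ and $2$ observe unit-variance variables $u$ and $v$ with correlation $\rho\in(0,1)$, and $\theta=v$. Let $\delta=1-\rho^2$. Taking $G$ proportional to $v-\rho u$ in \eqref{eq:dual} gives
\begin{equation}\label{eq:wzlin}
\Dlin\ge\frac{\delta}{1+\delta p_2^2}.
\end{equation}
Equality holds for large $p_1$, when transmitter $1$ can cancel the error along $u$. On the other hand, separate descriptions of $u$ and $v$ at rates $R_1$ and $R_2$ nats achieve distortion $(\delta+\rho^2e^{-2R_1})e^{-2R_2}$ \cite{Oohama}. As $p_1\to\infty$, successive decoding supports $R_1\to\infty$ and any $R_2<\frac12\log(1+p_2^2)$. Hence
\begin{equation}\label{eq:wz}
\lim_{p_1\to\infty}\Dopt\le\frac{\delta}{1+p_2^2}.
\end{equation}
A linear scheme therefore needs $1/\delta$ times the power at transmitter $2$. This loss is unbounded even for $M=2$.

We have not optimized $C(M)$, which is large. Its order of growth, however, is necessary.

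\begin{theorem}[Order of the gap]\label{th:gap}
Let $M=r+k$ with $r\ge16$ and $k\ge1$. If $\Dopt\le\Psi(1/C)$ for all networks with $M$ transmitters, then
\begin{equation}
C\ge\frac{(r/4)^{k/2}}{r^2(k+1)}.
\end{equation}
Taking $k=\lfloor M/2\rfloor$ shows that the best constant in the upper bound of Theorem \ref{th:formula} is $M^{\Theta(M)}$.
\end{theorem}
\begin{IEEEproof}See Appendix \ref{ap:gap}.\end{IEEEproof}

\subsection{When linear transmission is always optimal}
\begin{theorem}[Commuting observations]\label{th:commute}
Fix the law of $x$ and the topology. Then $\Dopt=\Dlin$ for every jointly Gaussian parameter $\theta$ and all power constraints if and only if the projections $\Pi_1,\dots,\Pi_M$ commute.
\end{theorem}
\begin{IEEEproof}See Appendix \ref{ap:commute}.\end{IEEEproof}

The condition holds for independent observations with any pattern of overlaps. It also holds for nested sets $A_1\subset\dots\subset A_M$ with any covariance, a case that resembles the partially nested teams of Ho and Chu \cite{HoChu}.

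\section{Networks with Positive Dependence}\label{sec:pos}
Call a network \emph{positive} if $Q_{kl}\le0$ for all $k\ne l$ and $c\ge0$. The condition on $Q$ is Gaussian total positivity \cite{KR}. By the matrix inversion lemma, a network is positive whenever $\Sigma^{-1}$ has nonpositive off-diagonal entries and $\Sigma^{-1}h\ge0$. After changes of sign, this covers independent noise with arbitrary gains.

We use two standard properties of a positive definite matrix with nonpositive off-diagonal entries \cite{KR}. Its inverse is entrywise nonnegative, and its principal submatrices and Schur complements are of the same type. Consequently, in a positive network \emph{all conditional covariances and all regression coefficients among the observations are nonnegative}.

\subsection{Exact results}
\begin{theorem}[Subtractive converse]\label{th:sub}
In a positive network, for any topology and either power constraint, $\Dopt\ge\Dsub$.
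\end{theorem}
\begin{IEEEproof}See Appendix \ref{ap:sub}.\end{IEEEproof}

In Example 1, the subtractive transmitter $2$ can send a multiple of $v-\rho u$, which gives the right side of \eqref{eq:wz}. Binning imitates this subtraction. Theorem \ref{th:sub} says that no code can gain more than subtraction does. If no transmitter wants to subtract, then coding gains nothing.

\begin{proposition}[Optimality criterion]\label{pr:crit}
In a positive network, let $\hat\theta$ be the estimate of an optimal linear scheme. Then $\Dopt=\Dlin$ provided that
\begin{equation}\label{eq:crit}
\operatorname{Cov}\big(\theta-\hat\theta,\ x_k\mid x_{A_m}\big)\ge0\qquad\text{for all }m\text{ and all }k\notin A_m.
\end{equation}
\end{proposition}
\begin{IEEEproof}
Let $G$ be the residual of the scheme. The left side of \eqref{eq:crit} is $\ip{G-\Pi_mG}{x_k}$, so $G-\Pi_mG$ lies in the polar of the cone \eqref{eq:cone}. It is also orthogonal to $\Pi_mG\in\cC_m$. Hence $\Pi_mG$ is the projection of $G$ onto $\cC_m$. Using this $G$ in \eqref{eq:dual} gives $\Dsub\ge\Dlin$, and Theorem \ref{th:sub} applies.
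\end{IEEEproof}

Condition \eqref{eq:crit} holds in particular if all coefficients of $G$ are nonnegative, that is, if $\hat\theta$ gives no observation more weight than $s$ does. In the scalar sensor networks of \cite{Gastpar} and \cite{Tian}, $G$ is a positive multiple of $s$.

\emph{Example 2:} Consider the homogeneous cycle of \cite[Example 3]{KV} with known gains. Here $M=N$, each transmitter knows $d$ consecutive observations, the local signal-to-noise ratio (SNR) is $\gamma$, the noise correlation is $\rho\in[0,1)$, and all $q_m$ equal $q$. The network is positive. By cyclic symmetry and \eqref{eq:stat}, $G$ is a positive multiple of $s$. Thus the linear tradeoff found in \cite{KV},
\begin{equation}
J=\gamma\Big[\rho_N+\frac{\gamma+\rho_d}{Nq}\Big]^{-1},\qquad \rho_t=\rho+\frac{1-\rho}{t},
\end{equation}
is the Shannon limit for every $d$ and every power.

\emph{Example 3:} Let the noises be independent, with arbitrary local SNRs $\gamma_k=h_k^2/\Sigma_{kk}\in(0,\infty)$. Put $\Gamma_m=\sum_{k\in A_m}\gamma_k$. For a cumulative constraint, also put $\hat q_k=\sum_{m:k\in A_m}q_m$.

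\begin{proposition}\label{pr:explicit}
In Example 3 with a cumulative constraint, $\Dopt=\Dlin$ if $\Gamma_m\hat q_k\le1$ for all $m$ and all $k\notin A_m$. Without collaboration ($A_m=\{m\}$), it is enough that
\begin{equation}\label{eq:pair}
\gamma_mq_k\le(1+\gamma_k)(1+q_m)\qquad\text{for all }k\ne m.
\end{equation}
\end{proposition}
\begin{IEEEproof}See Appendix \ref{ap:explicit}.\end{IEEEproof}

These conditions are pairwise inequalities. They require no exact matching and do not involve the number of sensors.

\subsection{The largest gain of coding}
When \eqref{eq:crit} fails, the linear distortion still controls the Shannon limit.

\begin{theorem}[Square law]\label{th:square}
For any topology and either power constraint, every positive network satisfies $\Dopt\ge\Dlin^2/2$. With independent noise (Example 3),
\begin{equation}\label{eq:square}
\Dopt\ge\frac{4\Dlin^2}{(1+\Dlin)^2},\qquad\text{that is,}\qquad J_{\mathsf{opt}}\le J_{\mathsf{lin}}+\frac{J_{\mathsf{lin}}^2}{4}.
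\end{equation}
The bound \eqref{eq:square} is sharp at every value of $J_{\mathsf{lin}}$.
\end{theorem}
\begin{IEEEproof}See Appendix \ref{ap:square}.\end{IEEEproof}

With independent noise, linear collaboration therefore always obtains at least half of the optimal reduction in distortion, measured in decibels.

\section{Conclusion}\label{sec:conc}
We determined the Shannon limit of collaborative estimation over a coherent MAC up to a power factor that depends only on the number of transmitters, and we found the order of growth of that factor. For positive networks, the subtractive converse gave exact limits and a sharp bound on the gain of coding. Condition \eqref{eq:crit} has only been shown to be sufficient, and the exact limit when it fails remains open in general. All results assume known gains, a scalar parameter, reliable collaboration links and one channel use per sample.

\appendices
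\section{Proof of Lemma \ref{le:dual}}\label{ap:dual}
The feasible sums $\phi=\sum_m\phi_m$ form a compact convex set that contains $0$ and has support function $\beta$. For every $G$,
\[
\|s-\kappa\phi\|^2+\kappa^2\ge2\ip Gs-\|G\|^2-2\kappa\beta(G)+\kappa^2\ge2\ip Gs-\|G\|^2-\beta(G)^2 .
\]
Take a minimizer $(\kappa,\phi)$ and let $G=s-\kappa\phi$. The first-order conditions give $\kappa=\ip G\phi=\beta(G)$ if $\kappa>0$, and $\beta(G)=0$ if $\kappa=0$. In both cases equality holds above. The maximizer is unique by strict concavity.

The gradient of $G\mapsto\|G_m\|^2$ is $2G_m$, and $\ip G{G_m}=\|G_m\|^2$. This gives \eqref{eq:stat}. By the Cauchy--Schwarz inequality, $(\sum_mp_m\|G_m\|)^2$ is the infimum of $\sum_mq_m\|G_m\|^2$ over $\sum_mp_m^2/q_m\le1$. Exchanging the suprema over $G$ and $q$ proves the last claim.

\section{Proof of Theorem \ref{th:formula}}\label{ap:formula}
\emph{Lower bound.} Give transmitter $m$ all observations in $A_1\cup\dots\cup A_m$, and relax the constraints to the cumulative one with $q_m=Mp_m^2$. The new projections $\Pi'_m$ are nested, so they commute. Theorem \ref{th:commute}, whose proof does not use the present theorem, and \eqref{eq:stat} give
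\[
\Dopt\ge D_0+\Big\langle s,\Big(I+\sum_mq_m\Pi'_m\Big)^{-1}s\Big\rangle=D_0+\sum_j\frac{\sigma_j^2}{1+M\sum_{m\ge j}p_m^2}\ge\Psi(M^2).
\]

The upper bound uses modulo-lattice modulation \cite{KZ}, \cite{NG} in several layers. Layered lattice codes for unequal gains also appear in \cite{Jeon}. Here the layers telescope, so that the FC recovers $S_1,S_2,\dots$ in turn.

\emph{The lattice.} For each $n$ there is a lattice $\Lambda\subset\mathbb R^n$ with minimum distance at least $2\sqrt n$ and covering radius at most $3\sqrt n$. The argument is due to Rogers \cite{Rogers}. Start from $2\sqrt n\,\mathbb Z^n$, and adjoin any point of $\Lambda/3$ whose distance from $\Lambda$ is at least $2\sqrt n$. This preserves the bound on the minimum distance and divides the covolume by $3$, so the process stops. The covering radius $\mu$ then satisfies $\mu\le\mu/3+2\sqrt n$. We write $y\bmod\Lambda$ for $y$ minus a nearest lattice point.

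\emph{A code for the first $k$ transmitters.} Let $r_1\ge\dots\ge r_k\ge1$ be powers of two. Put $L=12M$ and $a^{-1}=\max_{j\le k}\sigma_j/r_j$. (If this maximum is zero, nothing needs to be sent.) Define
\[
T_j=aL^{k-j}S_j^n,\qquad \rho_j=5L^{k-j}r_j,\qquad \Lambda_j=\rho_j\Lambda .
\]
Each ratio $\rho_j/\rho_{j+1}$ is an integer and is at least $L$, so $\Lambda_1\subset\dots\subset\Lambda_k$. Write $T_j=\sum_{m\le j}T_{j,m}$, where $T_{j,m}$ is a linear function of the observations in $A_m$, and set $T_{j,m}=0$ for $m>j$. Transmitter $m\le k$ sends
\[
X_m=\sum_{j=m}^kV_{j,m},\qquad V_{j,m}=(T_{j,m}-T_{j-1,m})\bmod\Lambda_j .
\]
Since $|V_{j,m}|\le3\rho_j\sqrt n$, summing a geometric series gives
\begin{equation}\label{eq:amp}
\|X_m\|\le17L^{M-1}r_m .
\end{equation}
Let $V_j=\sum_{m\le j}V_{j,m}$ and $N_j=Z+\sum_{i>j}V_i$. By telescoping, $Y\equiv T_j+N_j$ modulo $\Lambda_j$. The FC computes
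\[
R_0=Y,\qquad R_j=R_{j-1}/L+\big((Y-R_{j-1}/L)\bmod\Lambda_j\big).
\]
We claim that, with probability tending to one, $R_j=T_j+N_j$ for all $j$. This is true for $j=0$. If it is true for $j-1$, then $Y-R_{j-1}/L$ is congruent modulo $\Lambda_j$ to
\begin{equation}\label{eq:unwrap}
T_j+N_j-R_{j-1}/L=aL^{k-j}(S_j^n-S_{j-1}^n)+(1-1/L)N_j-V_j/L .
\end{equation}
The terms containing the $V_i$ have total norm at most $6M\rho_j\sqrt n/L=\rho_j\sqrt n/2$. The remainder has independent Gaussian entries with standard deviation at most $L^{k-j}r_j+1\le2\rho_j/5$. So, with probability tending to one, \eqref{eq:unwrap} has norm less than $\rho_j\sqrt n$. The modulo operation then returns it exactly, which proves the claim.

The FC outputs $R_k/a$, which equals $S_k^n+Z/a$ on this event. In all cases $|R_k|\le|Z|+O(\sqrt n)$, so the failure event adds $o(1)$ to the distortion by the Cauchy--Schwarz inequality. The limiting distortion is
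\[
D_0+\sum_{j>k}\sigma_j^2+a^{-2}\le D_0+\sum_{j>k}\sigma_j^2+\sum_{j\le k}\sigma_j^2/r_j^2 .
\]

\emph{Time sharing.} Put $z_j=p_j^2/C(M)$ and $\tau_j=2z_j/(1+2z_j)$, with $\tau_0=1$ and $\tau_{M+1}=0$. Let $r_j$ be the least power of two with $r_j^2\ge2(1+z_j)$. For $k=0,\dots,M$, use the code for $k$ transmitters on a fraction $\tau_k-\tau_{k+1}$ of the samples. Transmitter $m$ is then active for a fraction $\tau_m$ of the time, and $\tau_mr_m^2\le16z_m$. By \eqref{eq:amp}, its power is at most $p_m^2$. The coefficient of $\sigma_j^2$ in the distortion is at most $1-\tau_j+\tau_j/r_j^2\le1/(1+z_j)$, as required.

\section{Proof of Theorem \ref{th:gap}}\label{ap:gap}
We show that the FC is forced to receive about $\log r$ useless nats, up to a constant factor, at each of $k$ separated scales. Tracking entropy scale by scale is an idea familiar from \cite{Hochman}.

\emph{Tools.} Define $I_t(U|\cS)=\frac1nI(U;U+\sqrt t\,Z'\mid\cS)$, where $Z'$ is fresh standard Gaussian noise. This quantity has the following properties.
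\begin{itemize}
\item[(P1)] It does not increase when $t$ grows or $\cS$ is enlarged. It is unchanged when a function of $\cS$ is subtracted from $U$, and it is at most $\frac12\log(1+\|U\|^2/t)$.
\item[(P2)] For $t<t'$, the difference $I_t-I_{t'}$ is at most $\frac12\log(t'/t)$ and does not increase when $\cS$ is enlarged. For the latter, realize the noisier output $V'$ as a degraded version of the other output $V$. The difference is then $\frac1n[h(V|V',\cS)-h(V|V',U)]$.
\item[(P3)] $I_{t+t'}(U\pm U'|\cS)\le I_t(U|\cS)+I_{t'}(U'|\cS)$, by data processing.
\item[(P4)] If $U_1,\dots,U_r$ are independent given $\cS$, then $I_{rt}(\sum_iU_i|\cS)\ge\frac1r\sum_iI_t(U_i|\cS)$. This follows from the entropy power inequality and the concavity of the logarithm.
\end{itemize}

\emph{The network.} Let $R\to\infty$ with $r,k,C$ fixed. All $O(\cdot)$ and $o(\cdot)$ terms are uniform in the code and its length. Put $\lambda_\ell=R^{k+1-\ell}$ and $t_\ell=\lambda_\ell^2/R$. Take independent standard Gaussians $w_0,\dots,w_k$ and $u_{\ell i}$, where $1\le\ell\le k$ and $1\le i\le r$. We omit the superscript $n$ on blocks.

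Strong transmitter $i\le r$ observes $u_{1i},\dots,u_{ki}$ and has amplitude $\sqrt C\lambda_0$. The first one also observes $w_0$. Weak transmitter $r+\ell$ observes $y_\ell=\sum_iu_{\ell i}+w_\ell/R$ and has amplitude $\sqrt C\lambda_\ell$. Let $\theta=\sum_{\ell=0}^k\lambda_\ell w_\ell$. We do not normalize $\theta$, since this would scale $\Dopt$ and $\Psi$ equally.

Here $\Psi(1/C)<k+1$, so by assumption some code has distortion at most $k+1$. The Gaussian capacity and rate-distortion bounds give
\begin{equation}\label{eq:waste}
W:=I_1(X|w)=I_1(X)-\tfrac1nI(w;Y)\le\tfrac12\log\big(Cr^2(k+1)\big)+o(1).
\end{equation}
Let $u_{<\ell}$ collect the $u_{\ell'i'}$ with $\ell'<\ell$, and let $u_{\ne i}$ collect those with $i'\ne i$. Define
\[
W_\ell=I_{t_\ell}(X|w)-I_{t_{\ell-1}}(X|w),\qquad W_{\ell i}=\tfrac1nI(u_{\ell i};Y\mid w,u_{<\ell},u_{\ne i}).
\]
By telescoping, the chain rule and (P1),
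\begin{equation}\label{eq:budget}
\sum_\ell W_\ell\le W,\qquad \sum_\ell W_{\ell i}=I_1(X|w,u_{\ne i})\le W .
\end{equation}

\emph{One level.} Fix $\ell$. Let $U=X_{r+\ell}$, and let $U'$ be the sum of all weaker signals. Then $\|U\|^2=O(\lambda_\ell^2)$ and $\|U'\|^2=o(t_\ell)$. Define $F(v,t)=I_t(U|y')$, where $y_\ell$ is split as $y'$ plus independent Gaussian noise of variance $v$.

Given $(u,w_{<\ell})$, all signals except $U$ and $U'$ are known, and $\theta$ has variance at least $\lambda_\ell^2$. The rate-distortion bound, (P2) and (P3) give
\[
\tfrac12\log\frac{\lambda_\ell^2}{k+1}\le I_1(U+U'|u,w_{<\ell})\le\tfrac12\log(2t_\ell)+F(R^{-2},t_\ell)+o(1).
\]
Therefore
\begin{equation}\label{eq:start}
F(R^{-2},t_\ell)\ge\tfrac12\log R-O(1).
\end{equation}
We next prove that, uniformly for $0<v\le1$ and $t_\ell\le t\le\lambda_\ell^2$,
\begin{equation}\label{eq:step}
F(v,t)\le F(rv,rt/4)+W_\ell+\frac1r\sum_iW_{\ell i}+o(1).
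\end{equation}
Split each $u_{\ell i}$ as $\bar u_i$ plus independent Gaussian noise of variance $v$. Let $O_i$ be $X_i$ plus fresh Gaussian noise of variance $t'=\sqrt R\,\lambda_\ell^2$. Put
\[
\cS=\big(w,u_{<\ell},(\bar u_i,O_i)_{i\le r}\big),\qquad \cS_i=(w,u_{<\ell},u_{\ne i},\bar u_i).
\]

Let $V,V',V''$ be $X,X_i,U'$ plus fresh noises of variances $t/4,t/2,t/4$, respectively. Given $\cS_i$, the vector $V-V'-V''$ is $U$ plus noise of variance $t$, up to a known shift. Hence $F(v,t)\le\frac1nI(u_{\ell i};V,O_i,V',V''|\cS_i)$. By the chain rule,
\[
F(v,t)\le\tfrac1nI(u_{\ell i};V|\cS_i)+I_{t'}(X_i|V,\cS_i)+I_{t/2}(X_i|O_i,\cS_i)+I_{t/4}(U').
\]
The first term is at most $W_{\ell i}$, because $V$ is a degraded version of $Y$ and $\bar u_i$ is a degraded version of $u_{\ell i}$. The second is $o(1)$, because $(V,\cS_i)$ determines $X_i$ up to an error of power $O(\lambda_\ell^2)$. The third equals $I_{t/2}(X_i|\cS)$, because the data of different strong transmitters are independent given $w$. The fourth is $o(1)$. Thus
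\begin{equation}\label{eq:half}
F(v,t)\le W_{\ell i}+I_{t/2}(X_i|\cS)+o(1).
\end{equation}

Given $\cS$, the signals $X_1,\dots,X_r$ are independent, and their sum is $X-U-U'$ up to a known shift. By (P4) and (P3),
\[
\frac1r\sum_iI_{t/2}(X_i|\cS)\le I_{rt/4}(U|\cS)+I_{rt/8}(X|\cS)+I_{rt/8}(U')\le F(rv,rt/4)+I_{t_\ell}(X|\cS)+o(1).
\]
By (P2), $I_{t_\ell}(X|\cS)\le W_\ell+I_{t_{\ell-1}}(X|\cS)$. The last term is $o(1)$, because $\cS$ determines $X$ up to an error of power $O(t')=o(t_{\ell-1})$. Averaging \eqref{eq:half} over $i$ now proves \eqref{eq:step}.

\emph{Iteration.} Apply \eqref{eq:step} a total of $j=\lfloor\log R/\log(r/4)\rfloor$ times, starting from $(R^{-2},t_\ell)$. The arguments stay in range, since $(r/4)^j\le R$ and $r^j\le R^2$ for $r\ge16$. The final value of $F$ is $O(1)$ by (P1). Comparison with \eqref{eq:start} gives
\[
W_\ell+\frac1r\sum_iW_{\ell i}\ge\tfrac12\log(r/4)-o(1).
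\]
Summing over $\ell$, using \eqref{eq:budget} and \eqref{eq:waste}, and letting $R\to\infty$ yields $\frac k2\log(r/4)\le\log(Cr^2(k+1))$.

\section{Proof of Theorem \ref{th:commute}}\label{ap:commute}
Suppose that the projections commute. Choose a common orthonormal eigenbasis, with signs such that $s$ has nonnegative coordinates. Each $H_m$ is spanned by a subset of this basis, so we may treat the basis vectors as the observations. The network is then positive, with $Q=I$. For a cumulative constraint, \eqref{eq:stat} shows that the linear residual has coordinates $c_k/(1+\sum_{m:k\in A_m}q_m)\ge0$. Proposition \ref{pr:crit} gives $\Dopt=\Dlin$, and Lemma \ref{le:dual} extends this to individual constraints.

Suppose instead that $\Pi_1$ and $\Pi_2$ do not commute. Then $\Pi_2\Pi_1\Pi_2$ has a unit eigenvector $v\in H_2$ with eigenvalue $\rho^2\in(0,1)$. The unit vector $u=\Pi_1v/\rho\in H_1$ satisfies $\Pi_2u=\rho v$. Take $\theta=v$ and $p_2=1$. The code of Example 1 is available, so \eqref{eq:wz} holds. Since $\Pi_1(v-\rho u)=0$ and $\Pi_2(v-\rho u)=\delta v$, the bound \eqref{eq:wzlin} holds up to an error that vanishes with $p_3,\dots,p_M$, uniformly in $p_1$. Hence $\Dopt<\Dlin$ for large $p_1$ and small $p_3,\dots,p_M$.

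\section{Proof of Theorem \ref{th:sub}}\label{ap:sub}
Fix a code that meets a cumulative constraint. For any ordering of the sensors, write the normalized innovations as
\[
e_j=\frac1{\nu_j}\Big(x_j-\sum_{k<j}r_{jk}x_k\Big),\qquad \nu_j>0,\qquad R_{jk}:=\frac{r_{jk}\nu_k}{\nu_j}\ge0 .
\]
They form an orthonormal basis of $H$. For $U\in H$, let $U[k]$ be its coefficient on $x_k$. Then
\begin{equation}\label{eq:coef}
\nu_kU[k]=\ip U{e_k}-\sum_{j>k}R_{jk}\ip U{e_j}.
\end{equation}
Let $\E_j$ denote conditional expectation given $e_1^n,\dots,e_j^n$, and let $\Delta_j=\E_j-\E_{j-1}$. Define a symmetric operator $\mathcal E$ on $H$ by $\ip U{\mathcal EU}=\|U^n-\E[U^n|Y]\|^2$. Then $0\preceq\mathcal E\preceq I$.

\begin{lemma}[Cut-set inequalities]\label{le:cut}
The operator $\mathcal E$ is invertible. Let $K=\mathcal E^{-1}-I\succeq0$ and $K_{jj}=\ip{e_j}{Ke_j}$. If $0\le\mu_1\le\dots\le\mu_N$, then $\sum_j\mu_jK_{jj}\le\sum_j\mu_j\|\Delta_jX\|^2$.
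\end{lemma}
\begin{IEEEproof}
Let $u=(e_i)_{i<j}$ and $w=(e_i)_{i\ge j}$. Since the Gaussian law maximizes entropy,
\[
\tfrac2nI(w^n;Y|u^n)\le\log\Big(1+\sum_{i\ge j}\|\Delta_iX\|^2\Big).
\]
For $j=1$ the left side is at least $-\log\det\mathcal E$, so $\mathcal E$ is invertible. For general $j$, correct the estimate $\E[w^n|Y]$ by applying $\mathcal E_{wu}\mathcal E_{uu}^{-1}$ to each sample of $u^n-\E[u^n|Y]$. The time-averaged error covariance becomes the Schur complement $\mathcal E_{ww}-\mathcal E_{wu}\mathcal E_{uu}^{-1}\mathcal E_{uw}=(I+K_{ww})^{-1}$. By the maximum entropy bound and the concavity of $\log\det$, the left side is at least $\log\det(I+K_{ww})\ge\log(1+\operatorname{tr}K_{ww})$. So $\sum_{i\ge j}K_{ii}\le\sum_{i\ge j}\|\Delta_iX\|^2$ for every $j$. Summation by parts completes the proof.
\end{IEEEproof}

The next lemma explains why subtraction appears. By \eqref{eq:coef}, it says that the linear signal $\sum_j\|\Delta_jX_m\|e_j$ belongs to the cone \eqref{eq:cone}. This signal has no more power than $X_m$.

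\begin{lemma}[Linearization]\label{le:lin}
If $k\notin A_m$, then $\|\Delta_kX_m\|\le\sum_{j>k}R_{jk}\|\Delta_jX_m\|$.
\end{lemma}
\begin{IEEEproof}
By density in $L^2$, assume that $X_m$ is a polynomial in the observations of transmitter $m$. Regard it as a function of $e_1^n,\dots,e_N^n$, and let $\nabla_j$ be the Jacobian with respect to $e_j^n$. For matrices, define $\|\cdot\|$ with the Frobenius norm in place of $|\cdot|$. Since $X_m$ does not depend on $x_k^n$, the chain rule gives $\nabla_kX_m=\sum_{j>k}R_{jk}\nabla_jX_m$.

The Gaussian Poincar\'e inequality $\operatorname{Var}f\le\E|\nabla f|^2$, applied to $\E_kX_m$ in the variables $e_k^n$, gives $\|\Delta_kX_m\|\le\|\E_k\nabla_kX_m\|$. For $j>k$, Gaussian integration by parts gives $\E_{j-1}\nabla_jX_m=\E_{j-1}[(\Delta_jX_m)(e_j^n)^T]$. The inequalities of Jensen and Bessel then give
\[
\|\E_k\nabla_jX_m\|\le\|\E_{j-1}\nabla_jX_m\|\le\|\Delta_jX_m\| .
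\]
The claim follows from the triangle inequality.
\end{IEEEproof}

For $U\in H$, let $\bar U=(\ip U{x_k})_k$. The coefficient vector of $U$ is $Q\bar U$, and $\|U\|^2=\bar U^TQ\bar U$. The polar of the cone \eqref{eq:cone} consists of those $U$ with $\bar U\ge0$ and $\bar U=0$ on $A_m$. By Moreau's decomposition, $\bar G_m$ is therefore the unique solution of
\begin{equation}\label{eq:obstacle}
\min\{f^TQf:\ f=\bar G\text{ on }A_m,\ \ f\le\bar G\}.
\end{equation}
For $\cC_m=H_m$, the same holds without the constraint $f\le\bar G$.

\begin{lemma}[Signs]\label{le:sign}
In a positive network with a cumulative constraint, the maximizer in \eqref{eq:dual} satisfies $\bar G\ge0$ and $\bar G_m\ge0$. This holds for both the linear and the subtractive cones.
\end{lemma}
\begin{IEEEproof}
The signs of $Q$ give $(f^+)^TQf^+\le f^TQf$, where $f^+$ is the positive part of $f$. If $f$ is feasible in \eqref{eq:obstacle} for $\bar G$, then $f^+$ is feasible for $\bar G^+$. Also $\ip Gs=c^T\bar G\le c^T\bar G^+$. So replacing $\bar G$ by $\bar G^+$ does not decrease the objective in \eqref{eq:dual}, and uniqueness gives $\bar G\ge0$. Uniqueness in \eqref{eq:obstacle} then gives $\bar G_m\ge0$.
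\end{IEEEproof}

We now prove the theorem. The distortion of the code is $D_0+\ip s{(I+K)^{-1}s}$, and for every $G$,
\[
\ip s{(I+K)^{-1}s}\ge2\ip Gs-\|G\|^2-\ip G{KG}.
\]
We must show that the left side is at least the maximum in \eqref{eq:dual}. Both quantities are continuous in $c$ and in $q\ge0$. We may therefore assume that $c>0$, and we may add a silent transmitter that knows all observations and has a small weight $q_0>0$. Let $G$, $G_m$ and $B$ be as in \eqref{eq:stat} for the subtractive cones. It suffices to prove that
\begin{equation}\label{eq:goal}
\ip G{KG}\le\ip GB .
\end{equation}

\emph{Step 1: Strict positivity.} Let $F_m=\{k:\ip{G-G_m}{x_k}=0\}$, which contains $A_m$. Complementary slackness in \eqref{eq:obstacle} and the signs of $Q$ give
\begin{equation}\label{eq:contact}
G_m[k]=0\quad(k\notin F_m),\qquad G_m[k]\ge G[k]\quad(k\in F_m).
\end{equation}
If $G[k]\le0$, then $B[k]=c_k-G[k]>0$. If $G[k]>0$, then $B[k]\ge q_0G[k]>0$ by \eqref{eq:contact}. So all coefficients of $B$ are positive.

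Moreover, $\bar G>0$. If $\bar G_k=0$, then $0\le\bar G_m\le\bar G$ and the signs of $Q$ would give $G[k]\le0$ and $G_m[k]\le0$ for all $m$. This contradicts $c_k>0$.

\emph{Step 2: Ordering the sensors.} We choose the order so that the ratios $\mu_j=\ip G{e_j}/\ip B{e_j}$ are positive and nondecreasing. Suppose that $x_1,\dots,x_{j-1}$ have been chosen, and let $\tilde x_k$ be the residual of a remaining $x_k$ given them. Conditional covariances are nonnegative, so $\ip B{\tilde x_k}>0$. Choose as sensor $j$ one that minimizes $\ip G{\tilde x_k}/\ip B{\tilde x_k}$.

Then $G-\mu_jB$ is orthogonal to $e_j$ and has nonnegative inner product with every remaining $\tilde x_k$. The next residuals differ from these by multiples of $e_j$. Hence $\mu_{j+1}\ge\mu_j$. Finally, $\mu_1>0$ by Step 1.

\emph{Step 3: One transmitter.} Put $\alpha_{mj}=\ip{G_m}{e_j}$ and $\zeta_{mj}=\|\Delta_jX_m\|$. For $k\in F_m$, the inequality $\bar G_m\le\bar G$ and the signs of the regression coefficients give $\alpha_{mk}\ge\ip G{e_k}>0$. For $k\notin F_m$, \eqref{eq:coef}, \eqref{eq:contact} and Lemma \ref{le:lin} give
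\begin{equation}\label{eq:harm}
\alpha_{mk}=\sum_{j>k}R_{jk}\alpha_{mj},\qquad \zeta_{mk}\le\sum_{j>k}R_{jk}\zeta_{mj}.
\end{equation}
By backward induction, $\alpha_{mk}\ge0$ for all $k$, and $\alpha_{mk}=0$ implies $\zeta_{mk}=0$. Define $\eta_{mj}=\zeta_{mj}^2/\alpha_{mj}$, with $0/0=0$, and let $\eta_m=\sum_j\eta_{mj}e_j$.

For $k\notin F_m$, \eqref{eq:harm} and the Cauchy--Schwarz inequality give $\zeta_{mk}^2\le\alpha_{mk}\sum_{j>k}R_{jk}\eta_{mj}$. By \eqref{eq:coef}, it follows that $\eta_m[k]\le0$. The vector $\bar G-\bar G_m$ is nonnegative and vanishes on $F_m$, so $\ip{G-G_m}{\eta_m}\le0$. Thus
\begin{equation}\label{eq:one}
\ip G{\eta_m}\le\ip{G_m}{\eta_m}=\sum_j\zeta_{mj}^2\le\|X_m\|^2 .
\end{equation}

\emph{Step 4: Combining the transmitters.} By the triangle and Cauchy--Schwarz inequalities,
\[
\|\Delta_jX\|^2\le\Big(\sum_m\zeta_{mj}\Big)^2\le\ip B{e_j}\sum_m\frac{\eta_{mj}}{q_m}.
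\]
Lemma \ref{le:cut}, \eqref{eq:one} and the power constraint give $\sum_j\mu_jK_{jj}\le\sum_m\ip G{\eta_m}/q_m\le1$. Since $K\succeq0$,
\[
\ip G{KG}\le\Big(\sum_j\ip G{e_j}\sqrt{K_{jj}}\Big)^2\le\Big(\sum_j\frac{\ip G{e_j}^2}{\mu_j}\Big)\Big(\sum_j\mu_jK_{jj}\Big)\le\ip GB .
\]
This is \eqref{eq:goal}.

\section{Proof of Proposition \ref{pr:explicit}}\label{ap:explicit}
Rescale the observations so that $\Sigma=I$ and $h_k=\sqrt{\gamma_k}$. Let $G$, $G_m=\Pi_mG$ and $B=\sum_kb_kx_k$ solve \eqref{eq:stat} for the linear problem. Put $D=\Dlin=1-h^Tb$, $u_k=\bar G_k/h_k$ and $\tau_m=\ip{G_m}s$. Direct calculation gives
\begin{equation}\label{eq:ceo}
\bar G=Dh-b,\qquad \ip{G_m}{x_k}=G_m[k]+h_k\tau_m,\qquad \tau_m=\frac{\sum_{k\in A_m}\gamma_ku_k}{1+\Gamma_m}.
\end{equation}
Hence $D-u_k=b_k/h_k=\sum_{m:k\in A_m}q_m(u_k-\tau_m)$. Lemma \ref{le:sign} gives $u\ge0$. At an index that maximizes $u_k$, the last sum is nonnegative, so $\max_ku_k\le D$. Therefore
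\begin{equation}\label{eq:tau}
0\le\tau_m\le\frac{D\,\Gamma_m}{1+\Gamma_m},\qquad u_k\ge\frac{D}{1+\hat q_k}.
\end{equation}
Condition \eqref{eq:crit} reads $\tau_m\le u_k$ for $k\notin A_m$. By \eqref{eq:tau}, it holds if $\Gamma_m\hat q_k\le1$. Without collaboration, the equations above give
\[
u_k=\frac{D(1+\gamma_k)}{1+\gamma_k+q_k},\qquad \tau_m=\frac{D\gamma_m}{1+\gamma_m+q_m},
\]
and $\tau_m\le u_k$ is equivalent to \eqref{eq:pair}.

\section{Proof of Theorem \ref{th:square}}\label{ap:square}
Both bounds are continuous and increasing in $\Dlin$, so we may assume a cumulative constraint. By Theorem \ref{th:sub}, it is enough to bound $\Dsub$. Throughout, $G$, $G_m$ and $B$ solve \eqref{eq:stat} for the \emph{linear} problem, and $D=\Dlin$.

\emph{Independent noise.} Use the notation of Appendix \ref{ap:explicit}, and let $\kappa^2=\ip GB=\sum_mq_m\|G_m\|^2$. By \eqref{eq:ceo} and \eqref{eq:stat},
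\begin{equation}\label{eq:split}
D=D^2+|b|^2+\kappa^2,\qquad D_0+\|G\|^2=D^2+|b|^2 .
\end{equation}
The vector $w=(\bar G_m-\bar G)^+$ vanishes on $A_m$. For $k\notin A_m$,
\[
h_k\tau_m-\bar G_k=\frac{\tau_m}Db_k-\Big(1-\frac{\tau_m}D\Big)\bar G_k\le\frac{\tau_m}D|b_k| .
\]
Since $\tau_m\le\|G_m\|$, we get $|w|\le\|G_m\|\,|b|/D$. The vector $\bar G_m-w$ is feasible in \eqref{eq:obstacle}. Because $Q\bar G_m$ vanishes outside $A_m$ and $Q\preceq I$, its cost is
\[
\|G_m\|^2+w^TQw\le\big(1+|b|^2/D^2\big)\|G_m\|^2 .
\]
Now use $\alpha G$, with $\alpha\ge0$, in \eqref{eq:dual} for the subtractive cones. Since $D_0\ge(2\alpha-\alpha^2)D_0$,
\[
\Dsub\ge\max_{\alpha\ge0}\Big\{2\alpha D-\alpha^2\,\frac{(D^2+|b|^2)(D^2+\kappa^2)}{D^2}\Big\}=\frac{D^4}{(D^2+|b|^2)(D^2+\kappa^2)} .
\]
By \eqref{eq:split}, the two factors in the denominator have sum $D+D^2$. Their product is at most $D^2(1+D)^2/4$, which proves \eqref{eq:square}.

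\emph{Sharpness.} Example 1 is the limit, as $\gamma_2\to\infty$, of a two-sensor network with independent noise, with $\delta=1/(1+\gamma_1)$. The linear distortion and the distortion of the code used there are continuous in this limit. Choose $\gamma_1=p_2^2=J/2$ and let $p_1\to\infty$. Then \eqref{eq:wzlin} gives $\Dlin\to1/(1+J)$, while the code in \eqref{eq:wz} approaches $(1+J/2)^{-2}$.

\emph{General positive networks.} By continuity, assume $c>0$, so that $h=Q^{-1}c>0$. For $f\in\mathbb R^N$, let $U_f\in H$ be defined by $\ip{U_f}{x_k}=h_kf_k$. Since $Qh=c$,
\begin{equation}\label{eq:dirichlet}
\ip{U_f}{U_{f'}}=\sum_k\pi_kf_kf'_k+\sum_{k<l}\omega_{kl}(f_k-f_l)(f'_k-f'_l),
\end{equation}
where $\pi_k=c_kh_k\ge0$, $\omega_{kl}=-Q_{kl}h_kh_l\ge0$ and $\sum_k\pi_k=1-D_0$. Write $G=U_u$ and $G_m=U_{v_m}$. Lemma \ref{le:sign} and \eqref{eq:stat} give $u\ge0$, $v_m\ge0$ and $u+\sum_mq_mv_m=1$. Consequently, pointwise,
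\begin{equation}\label{eq:markov}
u\Big(1+\sum_{m:\,v_m\ge u}q_m\Big)\le1 .
\end{equation}
Take the test vector $G'=U_{u^2/2}$, and put $f_m=\min(u,v_m)^2/2$. Since $v_m=u$ on $A_m$, the vector $\bar U_{f_m}$ is feasible in \eqref{eq:obstacle} for $G'$. We claim that
\begin{equation}\label{eq:energy}
\|G'\|^2+\sum_mq_m\|U_{f_m}\|^2\le\ip G{G'}+\sum_mq_m\ip{G_m}{U_{v_m^2/2}}=\ip s{G'} .
\end{equation}
The equality holds because $G_m\in H_m$ and $v_m=u$ on $A_m$. We check the inequality term by term in \eqref{eq:dirichlet}. For a vertex term, \eqref{eq:markov} gives $u^4/4+\sum_mq_mf_m^2\le(u^3+\sum_mq_mv_m^3)/4$, which is enough.

For an edge term $(k,l)$, interpolate $u$ and the $v_m$ linearly over $[0,1]$. Then \eqref{eq:markov} holds along the whole edge, and $v_m<u$ implies $v_m^2\le v_m$. By the Cauchy--Schwarz inequality, the contribution to the left side of \eqref{eq:energy} is at most $\omega_{kl}$ times
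\[
\int_0^1\Big(u^2\dot u^2+\sum_mq_m\dot f_m^2\Big)\le\int_0^1\Big(u\dot u^2+\sum_mq_mv_m\dot v_m^2\Big).
\]
Since $\int_0^1u\dot u^2=(u_k-u_l)(u_k^2-u_l^2)/2$, and likewise for $v_m$, this matches the contribution to the middle expression. So \eqref{eq:energy} holds. By \eqref{eq:dual} and Jensen's inequality,
\[
\Dsub\ge D_0+\ip s{G'}=D_0+\frac12\sum_k\pi_ku_k^2\ge\frac12\Big(D_0+\sum_k\pi_ku_k\Big)^2=\frac{D^2}2 .
\]

\section{Summary of Main Results}
\begin{center}
\begin{tabular}{|l|l|l|}\hline
Network & Shannon limit & Statement\\ \hline\hline
Arbitrary & $\Psi(M^2)\le\Dopt\le\Psi(1/C(M))$, worst-case gap $\Theta(M\log M)$ dB & Theorems \ref{th:formula}, \ref{th:gap}\\ \hline
Commuting projections & $\Dopt=\Dlin$ & Theorem \ref{th:commute}\\ \hline
Positive & $\Dlin^2/2\le\Dsub\le\Dopt\le\Dlin$ & Theorems \ref{th:sub}, \ref{th:square}\\ \hline
Positive, with \eqref{eq:crit} & $\Dopt=\Dlin$ & Proposition \ref{pr:crit}\\ \hline
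Independent noise & $J_{\mathsf{lin}}\le J_{\mathsf{opt}}\le J_{\mathsf{lin}}+J_{\mathsf{lin}}^2/4$, sharp & Theorem \ref{th:square}\\ \hline
\end{tabular}
\end{center}

\begin{thebibliography}{99}
\bibitem{KV} S. Kar and P. K. Varshney, ``Linear coherent estimation with spatial collaboration,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, 2013, arXiv:1207.0032.
\bibitem{Xiao} J.-J. Xiao, S. Cui, Z.-Q. Luo, and A. J. Goldsmith, ``Linear coherent decentralized estimation,'' \emph{IEEE Trans. Signal Process.}, vol. 56, 2008.
\bibitem{Cao} X. Cao, G. Zhu, J. Xu, and K. Huang, ``Optimized power control for over-the-air computation in fading channels,'' \emph{IEEE Trans. Wireless Commun.}, vol. 19, 2020, arXiv:1906.06858.
\bibitem{Goblick} T. J. Goblick, ``Theoretical limitations on the transmission of data from analog sources,'' \emph{IEEE Trans. Inf. Theory}, vol. 11, 1965.
\bibitem{Gastpar} M. Gastpar, ``Uncoded transmission is exactly optimal for a simple Gaussian `sensor' network,'' \emph{IEEE Trans. Inf. Theory}, vol. 54, 2008.
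\bibitem{Behroozi} H. Behroozi, F. Alajaji, and T. Linder, ``On the optimal performance in asymmetric Gaussian wireless sensor networks with fading,'' \emph{IEEE Trans. Signal Process.}, vol. 58, 2010.
\bibitem{Tian} C. Tian, J. Chen, S. N. Diggavi, and S. Shamai, ``Matched multiuser Gaussian source channel communications via uncoded schemes,'' \emph{IEEE Trans. Inf. Theory}, vol. 63, 2017, arXiv:1502.05428.
\bibitem{LT} A. Lapidoth and S. Tinguely, ``Sending a bivariate Gaussian over a Gaussian MAC,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, 2010, arXiv:0901.3314.
\bibitem{NG} B. Nazer and M. Gastpar, ``Computation over multiple-access channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 53, 2007.
\bibitem{KP} D. Krithivasan and S. S. Pradhan, ``Lattices for distributed source coding: Jointly Gaussian sources and reconstruction of a linear function,'' \emph{IEEE Trans. Inf. Theory}, vol. 55, 2009, arXiv:0707.3461.
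\bibitem{KZ} Y. Kochman and R. Zamir, ``Joint Wyner--Ziv/dirty-paper coding by modulo-lattice modulation,'' \emph{IEEE Trans. Inf. Theory}, vol. 55, 2009, arXiv:0801.0815.
\bibitem{ADT} A. S. Avestimehr, S. N. Diggavi, and D. N. C. Tse, ``Wireless network information flow: A deterministic approach,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, 2011.
\bibitem{SV} R. Soundararajan and S. Vishwanath, ``Communicating linear functions of correlated Gaussian sources over a MAC,'' \emph{IEEE Trans. Inf. Theory}, vol. 58, 2012.
\bibitem{Zhan} J. Zhan, S. Y. Park, M. Gastpar, and A. Sahai, ``Linear function computation in networks: Duality and constant gap results,'' \emph{IEEE J. Sel. Areas Commun.}, vol. 31, 2013.
\bibitem{Oohama} Y. Oohama, ``Gaussian multiterminal source coding,'' \emph{IEEE Trans. Inf. Theory}, vol. 43, 1997.
\bibitem{HoChu} Y.-C. Ho and K.-C. Chu, ``Team decision theory and information structures in optimal control problems---Part I,'' \emph{IEEE Trans. Autom. Control}, vol. 17, 1972.
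\bibitem{KR} S. Karlin and Y. Rinott, ``M-matrices as covariance matrices of multinormal distributions,'' \emph{Linear Algebra Appl.}, vol. 52/53, 1983.
\bibitem{Jeon} S.-W. Jeon, C.-Y. Wang, and M. Gastpar, ``Computation over Gaussian networks with orthogonal components,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, 2014, arXiv:1310.7112.
\bibitem{Rogers} C. A. Rogers, ``A note on coverings and packings,'' \emph{J. London Math. Soc.}, vol. 25, 1950.
\bibitem{Hochman} M. Hochman, ``On self-similar sets with overlaps and inverse theorems for entropy,'' \emph{Ann. of Math.}, vol. 180, 2014.
\end{thebibliography}
\end{document}
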